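\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bk}{\mathbf{k}}

\title{A short proof of non-existence of eigenvalues\\ in the translation invariant Nelson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Dam's theorem that the fiber operators of the massless Nelson model with ultraviolet cutoff have no ground state when the interaction is infrared singular. We apply the virial identity to a bounded operator which creates one soft boson in states that contain none. The argument needs no symmetry, no pull-through formula and no information about the mass shell. It works in every dimension and excludes all eigenvalues, not only the lowest one.
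\end{abstract}

\section{Introduction}
We consider a particle coupled linearly to a massless scalar field, with an ultraviolet cutoff and without external potential. Total momentum is conserved, and the dynamics at total momentum $\xi\in\RR^\nu$ and coupling strength $\mu$ is generated by an operator $H_\mu(\xi)$ on Fock space. The study of these operators goes back to Fr\"ohlich \cite{Fr1,Fr2}. Dam \cite{Dam} proved for $\nu\geq 3$ that an infrared singular interaction leaves $H_\mu(\xi)$ without a ground state, for all $\xi$ and all $\mu\neq0$. Our purpose is to give an elementary proof of this theorem.

Ground states can be recovered, for suitable $\xi$, by leaving the Fock representation; see Pizzo \cite{Pizzo} and Hasler, Hinrichs and Siebert \cite{HHS}. For confined particles, absence of ground states in Fock space was derived from the pull-through formula by Derezi\'nski and G\'erard \cite{DG} and by Hirokawa \cite{Hir}. For generalized spin-boson models, Arai, Hirokawa and Hiroshima \cite{AHH} gave conditions which also exclude other eigenvectors.

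In the translation invariant case, the pull-through formula contains the resolvent of $H_\mu(\xi-k)$, and controlling it as $k\to0$ requires information about the mass shell $\xi\mapsto\inf\sigma(H_\mu(\xi))$. Hasler and Herbst \cite{HH}, working with the Pauli-Fierz model, assumed that the mass shell has a non-zero derivative. Dam avoided differentiability by combining rotation invariance, an HVZ theorem, non-degeneracy of ground states and a result of Gross \cite{Gross} on the minimum of the mass shell. Dam and Hinrichs \cite{DH} then dispensed with non-degeneracy and treated the ultraviolet renormalized model for $\nu\geq2$. Their proof still rests on the pull-through formula, rotation invariance and an analysis of the resolvent at small $k$.

We use none of these tools. An eigenvector $\psi$ satisfies the virial identity $\langle\psi,[H_\mu(\xi),F]\psi\rangle=0$ for every bounded $F$ which preserves the domain. Call a boson soft if its momentum satisfies $|k|+\omega(k)<r$, where $\omega$ is the boson dispersion relation, and let $v_r$ be the soft part of the coupling function. We choose $F=a^\dagger(v_r)\Pi_r$, where $\Pi_r$ projects onto the states without soft bosons. For small $r$, the commutator of $F$ with the field has expectation close to $\|v_r\|^2\|\psi\|^2$. The commutator with the free energy involves only the softest boson of each configuration, so estimating it costs no power of the number operator. Comparing the two and integrating over $r$ gives infrared regularity. The minimality of the eigenvalue plays no role, so embedded eigenvalues are excluded too; we are not aware of an earlier proof of this for the present model. The renormalized model of \cite{DH} is not considered here.

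The ingredients are not new in themselves. The virial identity is classical, and separating soft from hard bosons is a standard device in infrared problems (see e.g.\ \cite{Fr1,Pizzo}). Sorting a Fock vector by its extreme particle is the idea behind the It\^o representation in quantum stochastic calculus (see e.g.\ \cite{AL}). No result from these papers is needed below.

\section{Notation and preliminaries}
Let $\nu\geq1$, $\cH=L^2(\RR^\nu)$ and
\[
\cF=\CC\oplus\bigoplus_{n=1}^\infty L^2_{\mathrm{sym}}\big((\RR^\nu)^n\big).
\]
The component of $\psi\in\cF$ in the $n$-boson sector is denoted by $\psi^{(n)}$. We abbreviate $\bk=(k_1,\dots,k_n)$ and write $\bk\setminus k_j$ for the tuple with the $j$-th entry removed. A sequence $f=(f^{(n)})$ of symmetric measurable functions acts on $\cF$ as a multiplication operator on its maximal domain. For example, $d\Gamma(\omega)$ is multiplication by $\omega(k_1)+\dots+\omega(k_n)$.

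For $g\in\cH$, the annihilation and creation operators are given by
\begin{align}
(a(g)\psi)^{(n)}(\bk)&=\sqrt{n+1}\int\overline{g(k)}\,\psi^{(n+1)}(k,\bk)\,dk,\label{eq:a}\\
(a^\dagger(g)\psi)^{(n)}(\bk)&=\frac1{\sqrt n}\sum_{j=1}^n g(k_j)\,\psi^{(n-1)}(\bk\setminus k_j),\label{eq:adag}
\end{align}
with $(a^\dagger(g)\psi)^{(0)}=0$. The field operator is $\varphi(g)=a(g)+a^\dagger(g)$. Formulas \eqref{eq:a} and \eqref{eq:adag} define mutually adjoint bounded maps between neighbouring sectors, and
\begin{equation}\label{eq:ccr}
[a(f),a^\dagger(g)]=\langle f,g\rangle,\qquad [a^\dagger(f),a^\dagger(g)]=0.
\end{equation}
Products and commutators are always calculated sector by sector. Each component of the result involves only finitely many components of $\psi$, so such calculations are valid for every $\psi\in\cF$.

If $\omega>0$ almost everywhere and $g,\omega^{-1/2}g\in\cH$, then the Cauchy-Schwarz inequality and \eqref{eq:ccr} give the familiar relations
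\begin{equation}\label{eq:relbound}
\|a(g)\psi\|\leq\|\omega^{-1/2}g\|\,\|d\Gamma(\omega)^{1/2}\psi\|,\qquad
\|a^\dagger(g)\psi\|^2=\|a(g)\psi\|^2+\|g\|^2\|\psi\|^2
\end{equation}
for $\psi\in\cD(d\Gamma(\omega)^{1/2})$.

\section{The operator: basic properties and the main result}
Let $K,\omega:\RR^\nu\to[0,\infty)$ be measurable, $v\in\cH$, $\xi\in\RR^\nu$ and $\mu\in\RR$. The free operator $H_0(\xi)$ is multiplication by
\[
h^{(n)}(\bk)=K(\xi-k_1-\dots-k_n)+\omega(k_1)+\dots+\omega(k_n),\qquad h^{(0)}=K(\xi),
\]
and the fiber operator is
\[
H_\mu(\xi)=H_0(\xi)+\mu\varphi(v).
\]
The two hypotheses in this section are those of \cite{Dam}.

\medskip\noindent\textbf{Hypothesis 1:}
\begin{enumerate}
\item[(1)] $K$ is of class $C^2$, and for some $C_K>0$ its gradient and Hessian obey $|\nabla K|^2\leq C_K(1+K^2)$ and $\|D^2K\|\leq 2C_K$ everywhere.
\item[(2)] $\omega$ is continuous and almost everywhere positive.
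\item[(3)] $\omega^{-1/2}v\in\cH$.
\end{enumerate}
Since $0\leq d\Gamma(\omega)\leq H_0(\xi)$ pointwise, \eqref{eq:relbound} shows that $\varphi(v)$ is infinitesimally $H_0(\xi)$-bounded. By the Kato-Rellich theorem \cite[Theorem X.12]{RS}, $H_\mu(\xi)$ is therefore selfadjoint on $\cD(H_0(\xi))$ and bounded below.

We measure the size of a boson momentum by
\[
\rho(k)=|k|+\omega(k).
\]
The only further property of $h$ that we need is that adding a soft boson changes it little.

\begin{lemma}\label{Lem:Taylor}
Assume Hypothesis 1 and put $C=1+C_K^{1/2}+C_K$. If $\rho(k_j)\leq1$, then
\[
|h^{(n)}(\bk)-h^{(n-1)}(\bk\setminus k_j)|\leq C\rho(k_j)\big(1+h^{(n-1)}(\bk\setminus k_j)\big).
\]
\end{lemma}
\begin{proof}
With $x=\xi-\sum_{i\neq j}k_i$, the difference equals $K(x-k_j)-K(x)+\omega(k_j)$. By Taylor's formula its modulus is at most
\[
C_K^{1/2}(1+K(x))|k_j|+C_K|k_j|^2+\omega(k_j).
\]
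Now use $|k_j|\leq1$ and $0\leq K(x)\leq h^{(n-1)}(\bk\setminus k_j)$.
\end{proof}

\noindent\textbf{Hypothesis 2:}
\begin{enumerate}
\item[(1)] $K$ is rotation invariant, and $e^{-tK}$ is a positive definite function for each $t\geq0$.
\item[(2)] $\omega$ is sub-additive and is a strictly increasing function of $|k|$. Moreover, $\omega(k)/|k|$ tends to a limit $C_\omega\in(0,\infty)$ as $k\to0$.
\item[(3)] $v$ is rotation invariant and $\omega^{-1}v\notin\cH$.
\end{enumerate}
We can now state the result. For $\nu\geq3$, its last sentence is the main theorem of \cite{Dam}.

\begin{theorem}\label{Thm:Main}
Let $\nu\geq1$, $\xi\in\RR^\nu$ and $\mu\neq0$, and assume Hypothesis 1.
\begin{enumerate}
\item[\textup{(1)}] If $H_\mu(\xi)$ has an eigenvalue, then $\rho^{-1}v\in\cH$.
\item[\textup{(2)}] If Hypothesis 2 holds as well, then $H_\mu(\xi)$ has no eigenvalues. In particular, it has no ground state.
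\end{enumerate}
\end{theorem}

From Hypothesis 2 we shall use only that $\omega^{-1}v\notin\cH$ and that $\omega(k)\geq c\min\{|k|,1\}$ for some $c>0$. In the physical case one has $\nu=3$, $\omega(k)=|k|$ and $v=\omega^{-1/2}\chi$, with $\chi$ bounded, compactly supported and equal to $1$ near the origin. The kinetic energy is $K(k)=|k|^2$ or $K(k)=\sqrt{|k|^2+m^2}-m$ with $m>0$. Hypothesis 1 is then satisfied and $|\rho^{-1}v|^2=\frac14|k|^{-3}$ near the origin, so part (1) applies directly.

\section{Proof of Theorem \ref{Thm:Main}}
Throughout this section we assume Hypothesis 1, fix $\xi$ and write $H_0=H_0(\xi)$. Let $\tau$ record the size of the softest boson:
\[
\tau^{(n)}(\bk)=\min_{1\leq j\leq n}\rho(k_j),\qquad \tau^{(0)}=\infty.
\]
For $r>0$ define
\[
v_r=1_{\{\rho<r\}}v,\qquad \Pi_r=1_{\{\tau\geq r\}},\qquad \tau_r=\tau1_{\{\tau<r\}},\qquad F_r=a^\dagger(v_r)\Pi_r,
\]
where $\tau_r^{(0)}=0$. Thus $\Pi_r$ is an orthogonal projection and $\tau_r$ is a bounded multiplication operator. As $\tau>0$ almost everywhere, $\Pi_r$ converges strongly to $1$ as $r\to0$.

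We need two lemmas, one for the commutator of $F_r$ with each part of $H_\mu(\xi)$.

\begin{lemma}\label{Lem:Field}
The operators $F_r$ and $[\varphi(v),F_r]$ are bounded, $\|F_r\|\leq\|v_r\|$, and every unit vector $\psi\in\cF$ satisfies
\[
|\langle\psi,[\varphi(v),F_r]\psi\rangle|\geq\|v_r\|^2\big(\|\Pi_r\psi\|^2-3\|(1-\Pi_r)\psi\|\big).
\]
\end{lemma}
\begin{proof}
Put $b=a(v_r)$ and $b^\dagger=a^\dagger(v_r)$. Since $v_r$ vanishes outside $\{\rho<r\}$, formulas \eqref{eq:a} and \eqref{eq:adag} give $b\Pi_r=0$ and $\Pi_rb^\dagger=0$. By \eqref{eq:ccr} it follows that
\[
bb^\dagger\Pi_r=\|v_r\|^2\Pi_r,\qquad b^2(b^\dagger)^2\Pi_r=2\|v_r\|^4\Pi_r.
\]
Hence $\|F_r\|\leq\|v_r\|$ and $\|(b^\dagger)^2\Pi_r\|\leq\sqrt2\,\|v_r\|^2$.

Adding or removing a boson with $\rho(k)\geq r$ does not affect the condition $\tau\geq r$, so $\varphi(v-v_r)$ commutes with $\Pi_r$. It also commutes with $b^\dagger$, because $\langle v-v_r,v_r\rangle=0$. Therefore
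\[
[\varphi(v),F_r]=[b+b^\dagger,b^\dagger\Pi_r]=\|v_r\|^2\Pi_r+R,\qquad R=(b^\dagger)^2\Pi_r-b^\dagger\Pi_rb.
\]
Here $b^\dagger\Pi_rb=F_rF_r^*$, so $\|R\|\leq(\sqrt2+1)\|v_r\|^2$. Moreover $\Pi_rR=0$, and thus
\[
|\langle\psi,R\psi\rangle|=|\langle(1-\Pi_r)\psi,R\psi\rangle|\leq3\|v_r\|^2\|(1-\Pi_r)\psi\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lem:Free}
Let $0<r\leq1$ and $\psi\in\cD(H_0)$. Then $F_r\psi\in\cD(H_0)$ and
\[
|\langle\psi,[H_0,F_r]\psi\rangle|\leq C\,\|v_r\|\,\|\tau_r\psi\|\,\|(1+H_0)\psi\|.
\]
\end{lemma}
\begin{proof}
For any $\eta\in\cF$ and $n\geq1$,
\[
(F_r\eta)^{(n)}(\bk)=\frac1{\sqrt n}\sum_{j=1}^nv_r(k_j)\,(\Pi_r\eta)^{(n-1)}(\bk\setminus k_j).
\]
The $j$-th term vanishes unless $\rho(k_j)<r$ and $\rho(k_i)\geq r$ for all $i\neq j$. For a given $\bk$, at most one index $j$ has this property, and for that index $\rho(k_j)=\tau_r^{(n)}(\bk)$. Applying Lemma \ref{Lem:Taylor} to this single term, we obtain the pointwise bound
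\begin{equation}\label{eq:pointwise}
\big|h^{(n)}(F_r\psi)^{(n)}-(F_rH_0\psi)^{(n)}\big|\leq C\,\tau_r^{(n)}\,\big|(F_r(1+H_0)\psi)^{(n)}\big|.
\end{equation}
If there is no such index, or if $n=0$, both sides are zero.

Since $F_r$ and $\tau_r$ are bounded, \eqref{eq:pointwise} shows that $F_r\psi\in\cD(H_0)$. Now multiply \eqref{eq:pointwise} by $|\psi^{(n)}|$, integrate and sum over $n$. The Cauchy-Schwarz inequality gives
\[
|\langle\psi,[H_0,F_r]\psi\rangle|\leq C\,\|\tau_r\psi\|\,\|F_r(1+H_0)\psi\|,
\]
and the claim follows from $\|F_r\|\leq\|v_r\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
(1) Suppose that $H_\mu(\xi)\psi=E\psi$ with $\|\psi\|=1$. Choose $r_0\in(0,1]$ such that $\|(1-\Pi_r)\psi\|\leq\frac18$ for all $r\leq r_0$, and let $0<r\leq r_0$. By Lemma \ref{Lem:Free}, $F_r\psi$ lies in the domain of $H_\mu(\xi)$, so
\[
0=\langle\psi,(H_\mu(\xi)-E)F_r\psi\rangle=\langle\psi,[H_0,F_r]\psi\rangle+\mu\langle\psi,[\varphi(v),F_r]\psi\rangle.
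\]
As $1-\frac1{64}-\frac38>\frac12$, Lemmas \ref{Lem:Field} and \ref{Lem:Free} yield
\[
\tfrac12|\mu|\,\|v_r\|^2\leq C\,\|v_r\|\,\|\tau_r\psi\|\,\|(1+H_0)\psi\|.
\]
With $M=2C|\mu|^{-1}\|(1+H_0)\psi\|$ we conclude that
\begin{equation}\label{eq:key}
\|v_r\|\leq M\|\tau_r\psi\|\qquad\text{for all }0<r\leq r_0.
\end{equation}
For $s>0$ we have $\int_s^\infty2r^{-3}\,dr=s^{-2}$. Taking $s=\rho(k)$ and $s=\tau^{(n)}(\bk)$, Tonelli's theorem gives
\[
\int_0^\infty\|v_r\|^2\,\frac{2\,dr}{r^3}=\int\frac{|v(k)|^2}{\rho(k)^2}\,dk,\qquad
\int_0^\infty\|\tau_r\psi\|^2\,\frac{2\,dr}{r^3}=\sum_{n=1}^\infty\|\psi^{(n)}\|^2\leq1.
\]
Using \eqref{eq:key} for $r\leq r_0$ and $\|v_r\|\leq\|v\|$ for $r>r_0$, we arrive at
\[
\int\frac{|v(k)|^2}{\rho(k)^2}\,dk\leq M^2+\frac{\|v\|^2}{r_0^2}<\infty.
\]

(2) Since $C_\omega>0$ and $\omega$ increases with $|k|$, there is $c>0$ with $\omega(k)\geq c\min\{|k|,1\}$. Hence $\omega^{-1}\leq(1+c^{-1})\rho^{-1}$ for $0<|k|\leq1$, and $\omega^{-1}\leq c^{-1}$ for $|k|>1$. If $H_\mu(\xi)$ had an eigenvalue, part (1) and $v\in\cH$ would therefore give $\omega^{-1}v\in\cH$, contrary to Hypothesis 2.
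\end{proof}

\end{document}
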